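\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Linear-Time Feedback Coding Scheme with Optimal Error Exponent for Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fixed-length feedback scheme of Li and El Gamal has $O(n\log n)$ coding complexity, but its exponent is known to match the sphere packing bound only in the limit as the rate tends to the capacity. The optimal exponent was recently characterized by Zong through an existence argument. This paper presents a deterministic fixed-length scheme with $O(n)$ complexity whose maximal error probability decays with exactly the optimal exponent, for every discrete memoryless channel and every positive rate below the capacity. The scheme comes from a channel-independent construction that turns any short feedback code into long linear-time codes with nearly the same rate and exponent.
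\end{abstract}

\section{Introduction}

\IEEEPARstart{N}{oiseless} feedback leaves the capacity of a discrete memoryless channel (DMC) unchanged~\cite{Shannon}, but it can reduce both the error probability and the cost of coding. Classical examples are the schemes of Horstein~\cite{Horstein}, Berlekamp~\cite{Berlekamp}, Zigangirov~\cite{Zigangirov}, and Burnashev~\cite{Burnashev88} for the binary symmetric channel. D'yachkov~\cite{Dyachkov} and Nakibo\u{g}lu~\cite{NakThesis} obtained achievable exponents for general DMCs. The sphere packing exponent remains an upper bound under feedback; a complete proof, following Augustin, is given in~\cite{NakSPB}. Recently, Zong~\cite{Zong} determined the optimal fixed-length exponent, or \emph{reliability function}, of every DMC by means of a deterministic game. That work also shows that the defining limit exists and is the same for average and maximal error.

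Less is known about attaining optimal exponents efficiently. For variable-length codes, the optimal exponent was found by Burnashev~\cite{Burnashev76}, and Ooi and Wornell~\cite{OoiWornell} attained it with linear complexity. For fixed-length codes, Li and El Gamal~\cite{LiElGamal} developed a variant of posterior matching~\cite{ShayevitzFeder} that uses common randomness and has complexity $O(n\log n)$. At rate $R$, their exponent is within $O((C-R)^3)$ of the sphere packing bound, where $C$ is the capacity. They asked whether this bound can be met exactly above some threshold rate. To our knowledge, no polynomial-time scheme was known to attain the reliability function of a general DMC at all rates.

In this paper we give a fixed-length scheme that (i) attains the reliability function of every DMC at every rate $0<R<C$, (ii) is deterministic and does so for the maximal error probability, and (iii) uses $O(n)$ operations, including the construction of the code. Neither the exponent nor the order of the complexity can be improved. The idea is to find a very short optimal code by exhaustive search and to make the long code imitate it. The imitation does not depend on the channel, so it also applies to universal coding and to adversarial errors. The result is asymptotic, and we make no claim about practical block lengths.

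Section~\ref{sec:scheme} describes the scheme. Section~\ref{sec:analysis} states and proves the results on the error probability, and Section~\ref{sec:complexity} counts the operations. The lemmas and corollaries are proved in the appendices.
\smallskip

\noindent{\bf Remark 1}: Rates are in nats. The channel is $W(y|x)$ with finite alphabets $\X$ and $\Y$, and $d=|\X||\Y|$. Constants in $O(\cdot)$ depend only on the alphabet sizes. We write $[i:j]=\{i,\dots,j\}$. For vectors, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are Euclidean, and $\lfloor\cdot\rfloor$ acts on each coordinate. For $z\ge0$ indexed by $\X\times\Y$, let $W^z=\prod_{x,y}W(y|x)^{z(x,y)}$, with $0^0=1$. The quantities $I(x^s;y^s)$ and $H(y^s|x^s)$ are those of the joint type of $(x^s,y^s)$. We use the standard bounds on type classes~\cite[Ch.~2]{CK}. Ties are broken in a fixed order.

\section{New Feedback Coding Scheme}\label{sec:scheme}

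The scheme of~\cite{LiElGamal} divides the messages among the input symbols so that their estimated posterior mass follows a fixed pmf $p(x)$. Its exponent is at least
\begin{equation}\label{eq:LE}
\sup_{\rho>0}\{-\rho R-\ln\max(\phi(\rho),\Psi)\},
\end{equation}
where $\phi(\rho)=\mathbb{E}[(W(Y|X)/p(Y))^{-\rho}]$ and $\Psi<1$ is a constant. This bound is generally below the random coding exponent at high rates. At low rates there is a further obstacle, since no simple optimal rule for dividing the messages is known.

We take the rule from a short feedback code of length $N$, called the \emph{model code}. Each of its channel uses corresponds to a block of $b\approx n/N$ real channel uses. After each block, both terminals reduce the $b$ received symbols to one \emph{virtual output} and feed it to the model code. The encoder steers its inputs so that its joint type with the real outputs stays close to the joint type that many model messages have with the virtual outputs. Once enough information has passed through the channel, the real message is matched to one of these model messages, and the encoder copies that message until the end. In this way, an error probability $P$ for the model code becomes roughly $P^b$.

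We now give the formal description. The fact that every step is well defined is part of Lemmas~\ref{lem:track} and~\ref{lem:end}.
\smallskip

\noindent\emph{Parameters.} Let $\nu\ge\nu_0$ be an integer, where $\nu_0$ is a large constant depending only on the alphabet sizes. Set
\[
N=\nu^{16},\quad \Delta=\nu^{15},\quad T=\nu^{12},\quad \epsilon=\ln(1+\nu^{-14}),\quad K=(N+1)^dN(|\Y|N^2)^5.
\]
The model code has length $N$, messages $m\in[1:M]$, encoding functions $c_t(m,u^{t-1})\in\X$, and decoder $\hat m(u^N)$, where $u^N\in\Y^N$. We assume that
\begin{equation}\label{eq:range}
2^{\Delta+1}\le M\le(2|\X|)^N,\qquad n\ge2^{2^{N^2}}.
\end{equation}
Let $s\in[N,2N)$ and $q\in[n^{1/4},2n^{1/4})$ be powers of two, so that $s$ divides $q$. The new code carries $k$ bits, where
\begin{equation}\label{eq:bk}
b=Nq^2\left\lfloor\frac{n}{N^2q^2}\right\rfloor,\qquad k=b\,(\lfloor\log_2M\rfloor-\Delta).
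\end{equation}
Only the first $Nb=n-O(N^2\sqrt n)$ channel uses are needed. They form $N$ \emph{blocks} of length $b$. Each block consists of \emph{subblocks} of length $s$, and the blocks are grouped into $\nu^4$ \emph{rounds} of $T$ blocks each.

Let $P_t$ be the joint type of the inputs and outputs in block $t$. Let $V_t$ be its output marginal and $I_t$ its mutual information. Put
\[
z_t=\sum_{i\le t}P_i,\qquad A_t=\supp z_t.
\]
After block $t$, both terminals compute a virtual output $u_t\in\supp V_t$ by the rule~\eqref{eq:Phi} below. For a model message $m$, let $\tau_t(m)\in[0:N]^{\X\times\Y}$ count the occurrences of each pair among $(c_i(m,u^{i-1}),u_i)$, $i\le t$. Let
\[
S_t(\tau)=\{m:\tau_t(m)=\tau\}.
\]

\noindent\emph{Input type.} For $t_0\in\{0,T,\dots,N\}$, define
\begin{equation}\label{eq:F}
F_{t_0}=\max_{\tau:\ \supp\tau\subseteq A_{t_0}}\left\{\ln|S_{t_0}(\tau)|-\frac{\epsilon}{2}\bigl\|\lfloor z_{t_0}\rfloor-\tau\bigr\|^2\right\}.
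\end{equation}
The encoder passes through up to three phases. In the first two, it begins the round $t_0<t\le t_0+T$ by finding a maximizer $\tau$ in~\eqref{eq:F} and setting $\delta=\lfloor z_{t_0}\rfloor-\tau$. For $t_0\le t\le t_0+T$, it uses the weights
\begin{equation}\label{eq:w}
w_t(m)=e^{\epsilon\langle\delta,\tau_t(m)\rangle}\,\mathbf 1\{m\in S_{t_0}(\tau),\ \supp\tau_t(m)\subseteq A_t\},\qquad Z_t=\sum_mw_t(m).
\end{equation}
For each block $t$ of the round, define
\begin{equation}\label{eq:Qg}
\tilde Q_t(x)=\sum_{m:\ c_t(m,u^{t-1})=x}\frac{w_{t-1}(m)}{Z_{t-1}},\qquad
g_t(y)=\sum_{x:\ (x,y)\in A_t}\tilde Q_t(x)e^{\epsilon\delta(x,y)}.
\end{equation}
Round every entry of $\tilde Q_t$ except a largest one down to a multiple of $1/s$, and give the remaining mass to that largest entry. The resulting pmf $Q_t$ satisfies
\begin{equation}\label{eq:round}
Q_t(x)\le(1+|\X|^2/s)\,\tilde Q_t(x),\qquad Q_t(x)>0\ \Rightarrow\ \tilde Q_t(x)\ge1/s.
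\end{equation}
Block $t$ will have input type exactly $Q_t$. Let $\mathcal T_t\subseteq\X^s$ be the set of sequences of type $Q_t$, and let $\mathbf x_t$ be its first member.
\smallskip

\noindent\emph{Starting phase.} The $k$ message bits are placed on a stack. Let $s_0=s\lceil\log_2|\X|\rceil$. If the stack holds at least $s_0$ bits at the start of a subblock, the encoder pops $\lfloor\log_2|\mathcal T_t|\rfloor$ bits and sends the sequence $x^s\in\mathcal T_t$ with that index.

After seeing $y^s$, the encoder pushes the index of $x^s$ among the $L$ sequences that have the same joint type with $y^s$, using $\lceil\log_2L\rceil$ bits. It then pushes the joint type, using $\lceil d\log_2(s+1)\rceil$ bits. Anyone who knows $y^s$ and the new stack can undo this step: pop the joint type, pop the index, recover $x^s$, and push the index of $x^s$ in its type class.

If the stack holds fewer than $s_0$ bits at the start of a subblock, the phase ends, and the rest of the current block is filled with copies of $\mathbf x_t$. The \emph{tag} of the message consists of the stack content and the number of subblocks sent from the stack. It fits in $s_0+\lceil\log_2n\rceil\le5\log_2q$ bits, so we regard it as a polynomial of degree at most four over $\mathbb F_q$.
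\smallskip

\noindent\emph{Transition phase.} Fix distinct $\alpha_1,\dots,\alpha_N\in\mathbb F_q$ and a map $h:\mathbb F_q\to[1:s]$ that takes every value equally often. Divide each block into $N$ equal \emph{segments}, and label the positions of each segment cyclically by the pairs $(v,v')\in\mathbb F_q^2$. By~\eqref{eq:bk}, all labels occur equally often. At a position labeled $(v,v')$ in segment $i$ of block $t$, an encoder with tag $f$ sends the entry of $\mathbf x_t$ with index $h(f(\alpha_i)v+v')$.

Both terminals do the following for every segment, whatever the phase of the encoder. Pick a position of the segment uniformly at random. Let $Y$ be the output there, and let $\Theta_\gamma=h(\gamma v+v')$, where $(v,v')$ is its label. Call $\gamma\in\mathbb F_q$ \emph{marked} in this segment if
\begin{equation}\label{eq:chi}
\chi^2(\gamma):=\sum_{y:\ \mathbb P\{Y=y\}>0}\frac{\mathrm{Var}\bigl[\mathbb P\{Y=y\,|\,\Theta_\gamma\}\bigr]}{\mathbb P\{Y=y\}}\ge\frac1N.
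\end{equation}
This is a deterministic function of the outputs. A polynomial $f$ of degree at most four is \emph{flagged} in a block if, for at least five values of $i$, the element $f(\alpha_i)$ is marked in segment $i$.

If the encoder's tag is flagged in a block sent in the transition phase, the phase ends with the current round. Let $t^*$ be the last block of that round. If this never happens, let $t^*=N$.
\smallskip

\noindent\emph{Ending phase and decoding.} At the end $t_0$ of every round, both terminals list the triples $(t_0,f,\tau)$ such that $f$ was flagged in some block of this round and $|S_{t_0}(\tau)|\ge K$. Each triple in turn receives a \emph{proxy}, namely the smallest member of $S_{t_0}(\tau)$ that is not the proxy of an earlier triple from any round.

When its transition phase ends, the encoder adopts the proxy $m$ of $(t^*,f,\tau)$, where $f$ is its tag and $\tau$ attains $F_{t^*}$. In each block $t>t^*$, it sends the symbol $c_t(m,u^{t-1})$ a total of $b$ times.

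The decoder looks for the triple $(t_0,f,\tau)$ whose proxy is $\hat m(u^N)$. It reads $f$ as a tag, undoes the starting phase, and outputs the resulting stack. If any of these steps is impossible, it outputs a fixed message.
\smallskip

\noindent\emph{Virtual outputs.} Let $G(\tau,u^N)=|S_N(\tau)\setminus\{\hat m(u^N)\}|$, where $S_N$ is formed from $u^N$, and let $G(\tau)=\sum_{u^N}G(\tau,u^N)$. The average error probability of the model code on $W$ is
\begin{equation}\label{eq:Pmod}
P_{\mathrm{mod}}(W)=\frac1M\sum_\tau G(\tau)W^\tau.
\end{equation}
A \emph{test} $\xi$ is a sequence of functions $\xi_t:\Y\to[-2\nu^2,2\nu^2]$, $t\in[1:N]$, in which $\xi_t$ is determined by $u^{t-1}$. We use the three families below, with $\xi_t=0$ wherever it is not specified.
\begin{enumerate}
\item[(a)] Choose a round $t_0<t\le t_0+T$, any $\tau\in[0:N]^{\X\times\Y}$, any $\delta\in[-N:N]^{\X\times\Y}$, and any chain $A_{t_0}\subseteq\dots\subseteq A_{t_0+T}\subseteq\X\times\Y$. Compute~\eqref{eq:w} and~\eqref{eq:Qg} from these data. For $t$ in the round with $Z_{t-1}>0$, let $\xi_t=\max(\ln g_t,-2\nu^2)$. Note that $\epsilon|\delta(x,y)|\le\nu^2$.
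\item[(b)] Choose a round end $t_0$, any $\tau$, an index $j\in[1:K]$, a pair $(x,y)$, and a sign. If $S_{t_0}(\tau)$ has a $j$th smallest member $m$, let $\xi_t(u)=\pm\mathbf 1\{c_t(m,u^{t-1})=x,\ u=y\}$ for $t>t_0$.
\item[(c)] Choose $\tau$ with $G(\tau)>0$, and let $\pi(u^N)=G(\tau,u^N)/G(\tau)$. Let $\xi_t(u)=-\ln\max(\pi(u|u^{t-1}),1/N)$, where undefined conditional pmfs are taken to be uniform.
\end{enumerate}
A chain in (a) is determined by the time at which each pair enters it. Hence there are $\nu^{O(1)}$ tests in all. Let $\bar\xi_t(u)$ be a multiple of $1/N$ within $1/N$ of $\xi_t(u)$, computed in the same way by both terminals. The virtual output $u_t$ is the element of $\supp V_t$ that minimizes
\begin{equation}\label{eq:Phi}
\Phi_t=\sum_\xi\prod_{i\le t}\Bigl(1+\nu^{-10}\bigl(\langle V_i,\bar\xi_i\rangle-\bar\xi_i(u_i)\bigr)\Bigr).
\end{equation}

We next explain the purpose and the origin of each ingredient.
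\smallskip

\noindent 1) The virtual outputs make one model symbol behave, on average over time, like a whole real block. The decoder does not know the encoder's values of $\tau$, $\delta$, and $A_t$, so all possibilities are tested. Rule~\eqref{eq:Phi} is a pessimistic estimator in the sense of Raghavan~\cite{Raghavan}.
\smallskip

\noindent 2) The weights~\eqref{eq:w} keep $z_t$ close to the counts of a large set of model messages. Steering a system after a simulated copy is the method of control with a guide~\cite{KS}, and the quadratic penalty in~\eqref{eq:F} is used as in Blackwell's approachability theorem~\cite{Blackwell}. Exponential tilting of message weights appears in earlier feedback schemes~\cite{Dyachkov,NakThesis}.
\smallskip

\noindent 3) The stack limits the empirical mutual information that can accumulate before the message is reduced to its tag. Repeatedly describing the input given the output is due to Ahlswede~\cite{Ahlswede} and was developed in~\cite{OoiWornell}. The stack form resembles bits-back coding~\cite{BitsBack}, and guarantees in terms of empirical mutual information appear in~\cite{LomnitzFeder}.
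\smallskip

\noindent 4) There are far more tags than model messages. The transition phase reduces the tags to a list whose size does not depend on $n$, so that each can have its own proxy. It uses a Reed--Solomon code concatenated with a Hadamard-type code, in the manner of~\cite{GS}. The names of the phases are borrowed from~\cite{LiElGamal}. A distinction between large groups of messages and a few individual ones also underlies the game in~\cite{Zong}.

\section{Analysis of the Probability of Error}\label{sec:analysis}

Let $P^*(n,M)$ be the smallest average error probability of any feedback code of length $n$ with $M$ messages. It is nondecreasing in $M$, since the worst message can be deleted. The reliability function is
\[
E^*(R)=\sup\ \limsup_{n\to\infty}-\frac1n\ln P^*(n,M_n),
\]
where the supremum is over all sequences with $\liminf n^{-1}\ln M_n\ge R$, and $-\ln0=\infty$. Let $C_0$ be the zero-error capacity with feedback. Let $P^{(n)}_{\max}(W)$ be the maximal error probability of our scheme. Operations are counted on a random access machine with words of $O(\log n)$ bits. Our main result is the following.

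\begin{thm}\label{thm:main}
For every DMC $W$ and every $0<R<C$, the model codes can be chosen so that the rate of the scheme tends to $R$ and
\[
\lim_{n\to\infty}-\frac1n\ln P^{(n)}_{\max}(W)=E^*(R).
\]
Finding the model code, encoding, and decoding are deterministic and take $O(n)$ operations in total. For all large $n$, the code has at least $e^{nR}$ messages if $R\ne C_0$, and it has zero error probability if $R\le C_0$.
\end{thm}

It rests on a statement about arbitrary model codes. Let
\[
a(W)=1+\max\{-\ln W(y|x):W(y|x)>0\}.
\]

\begin{thm}\label{thm:amp}
There are constants $\nu_0$ and $\beta$, depending only on the alphabet sizes, with the following property. For $\nu\ge\nu_0$ and any model code and length $n$ satisfying~\eqref{eq:range}, the scheme transmits $k=b(\lfloor\log_2M\rfloor-\Delta)$ bits using $O(n)$ operations. For every DMC $W$ simultaneously,
\[
P^{(n)}_{\max}(W)\le\left(P_{\mathrm{mod}}(W)\,e^{\beta a(W)\Delta}\right)^b.
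\]
\end{thm}

As $n\to\infty$, the loss relative to the model code is thus $O(N^{-1/16})$ in rate and $O(a(W)N^{-1/16})$ in exponent.

To make Theorem~\ref{thm:main} explicit at high rates, let
\[
E_0(\rho)=\max_Q\ -\ln\sum_y\Bigl(\sum_xQ(x)W(y|x)^{1/(1+\rho)}\Bigr)^{1+\rho},\qquad
E_{\mathrm{sp}}(R)=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\}.
\]
The critical rate $R_{\mathrm{cr}}$ is the least rate above which this supremum is attained at some $\rho\le1$. The next corollary gives the exact agreement with sphere packing that was sought in~\cite{LiElGamal}.

\begin{cor}\label{cor:sp}
The exponent of the codes in Theorem~\ref{thm:main} equals $E_{\mathrm{sp}}(R)$ for $R_{\mathrm{cr}}<R<C$. If $C_0>0$, this holds for all $C_0<R<C$.
\end{cor}

Because the construction never refers to the channel, we also obtain the following.

\begin{cor}\label{cor:univ}
(i) Suppose we are given a feedback code of each length, with rates tending to $R\in(0,\ln|\X|]$. Then there is one sequence of codes with rates tending to $R$ and $O(n)$ coding complexity whose exponent on every DMC is at least that of the given codes. Here exponents are lower limits.

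(ii) If $\X=\Y$ and the model code corrects any $r$ substitution errors, then the scheme corrects any $b(r-O(\Delta))$ substitution errors.
\end{cor}

For instance, part (i) applies to the universal constant composition codes of~\cite[Ch.~10]{CK}.
\smallskip

\noindent{\bf Example} (Binary Symmetric Channel): For crossover probability $0.1$, we have $C\approx0.368$ and $R_{\mathrm{cr}}\approx0.131$. At $R=R_{\mathrm{cr}}$, the bound~\eqref{eq:LE} is approximately $0.051$, while our exponent is $\ln(5/4)-R_{\mathrm{cr}}\approx0.092$. At lower rates, our exponent is at least that of every other scheme, including those of~\cite{Zigangirov,Burnashev88}.
\smallskip

\noindent{\bf Remark 2}: At the single rate $R=C_0>0$, the best exponent can depend on subexponential factors in the number of messages~\cite{Zong}. Theorem~\ref{thm:main} gives zero error with rate tending to $C_0$. It makes no claim about codes with exactly $\lceil e^{nC_0}\rceil$ messages.

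\subsection{Proof of Theorem~\ref{thm:amp}}

The plan is to show that each decoding error of the scheme is reflected in a decoding error of the model code with nearly the same joint type, and then to count output sequences. Lemmas~\ref{lem:virt}--\ref{lem:end} hold for \emph{every} message and \emph{every} output sequence. The channel enters only in the final count.

The first lemma says that the virtual outputs pass all the tests.

\begin{lem}[virtual outputs]\label{lem:virt}
Every test satisfies
\[
\sum_{t=1}^N\bigl(\langle V_t,\xi_t\rangle-\xi_t(u_t)\bigr)\le O(\nu^{10}\ln\nu).
\]
\end{lem}

The next lemma is the central step. It shows that the set of model messages resembling the real one shrinks no faster than information passes through the channel.

\begin{lem}[tracking]\label{lem:track}
The types $Q_t$, $t\le t^*$, are well defined, and
\[
F_{t^*}\ge\ln M-\sum_{t\le t^*}I_t-O(\nu^{14}\ln\nu).
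\]
\end{lem}

To bound this information, let $J=(s/b)\sum I(x^s;y^s)$, where the sum is over the subblocks sent from the stack.

\begin{lem}[starting phase]\label{lem:start}
We have $J\le\ln M-\Delta\ln2+O(\ln\nu)$. If the starting phase ends, then also $J\ge\ln M-O(\Delta)$.
\end{lem}

\begin{lem}[transition phase]\label{lem:trans}
At most $(|\Y|N^2)^5$ polynomials are flagged in each block, and $\sum_{t\le t^*}I_t\le J+O(T)$.
\end{lem}

These bounds leave enough model messages to supply the proxies, and they lead to the following description of errors.

\begin{lem}[ending phase]\label{lem:end}
All proxies required by the scheme exist. If the message is decoded incorrectly, there is a $\tau$ such that
\[
\supp\tau\subseteq\supp z_N,\qquad\|z_N-\tau\|=O(\Delta),\qquad G(\tau,u^N)\ge\max\bigl(1,\ Me^{-J-O(\Delta)}\bigr).
\]
\end{lem}

The five lemmas are proved in Appendices~\ref{app:virt}--\ref{app:end}.

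We now prove the error bound. Fix a message and a channel $W$, and write $a=a(W)$. An output sequence $y^{Nb}$ has probability $W^{bz_N}$. Suppose that this probability is positive and that the sequence causes an error. Take $\tau$ from Lemma~\ref{lem:end}. Both $z_N$ and $\tau$ vanish wherever $W$ does, so
\begin{equation}\label{eq:lik}
W^{z_N}\le W^\tau e^{O(a\Delta)}.
\end{equation}

Consider the test (c) for this $\tau$. Since $\sum_ue^{-\xi_t(u)}\le1+|\Y|/N$, Gibbs' inequality gives $\langle V_t,\xi_t\rangle\ge H(V_t)-|\Y|/N$. Also $\sum_t\xi_t(u_t)\le-\ln\pi(u^N)$. Lemmas~\ref{lem:virt} and~\ref{lem:end} therefore give
\begin{equation}\label{eq:G}
\ln G(\tau)=\ln G(\tau,u^N)-\ln\pi(u^N)\ge\ln M-J+\sum_tH(V_t)-O(\Delta).
\end{equation}
By~\eqref{eq:Pmod}, $W^\tau\le MP_{\mathrm{mod}}(W)/G(\tau)$. Combining this with~\eqref{eq:lik} and~\eqref{eq:G}, we obtain
\begin{align}
W^{bz_N}&\le\bigl(P_{\mathrm{mod}}(W)e^{O(a\Delta)}\bigr)^b\exp\Bigl(bJ-b\sum_tH(V_t)\Bigr)\nonumber\\
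&\le\bigl(P_{\mathrm{mod}}(W)e^{O(a\Delta)}\bigr)^b\prod_{\text{all subblocks}}e^{-sH(y^s|x^s)}.\label{eq:kraft}
\end{align}
The second step uses $bJ\le\sum sI(x^s;y^s)$ and, by concavity of entropy, $b\sum_tH(V_t)\ge\sum sH(y^s)$. Both sums on the right are over all subblocks.

For every $x^s$, each conditional type contributes at most one to $\sum_{y^s}e^{-sH(y^s|x^s)}$, so this sum is at most $(s+1)^d$. In every phase, the input of a subblock is determined by the message and the outputs of earlier subblocks. We may therefore sum the product in~\eqref{eq:kraft} over all output sequences one subblock at a time, starting with the last. There are $Nb/s\le b$ subblocks, so the total is at most $(s+1)^{db}=e^{O(b\ln\nu)}$.

Summing~\eqref{eq:kraft} over the sequences that cause an error now gives the bound in the theorem. The operation count is given in Section~\ref{sec:complexity}. \hfill$\square$

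\subsection{Proof of Theorem~\ref{thm:main}}

Let $\overline E(R)$ and $\underline E(R)$ be the upper and lower limits of $-n^{-1}\ln P^*(n,\lceil e^{nR}\rceil)$. Monotonicity in $M$ gives
\begin{equation}\label{eq:sand}
\overline E(R)\le E^*(R)\le\overline E(R'')\qquad\text{for }0<R''<R.
\end{equation}
We need one regularity property, which is proved in Appendix~\ref{app:cont}.

\begin{lem}\label{lem:cont}
The function $\overline E$ is continuous on $(C_0,C)$.
\end{lem}

We first show that
\begin{equation}\label{eq:lim}
\underline E(R)\ge\overline E(R')\qquad\text{for }0<R<R'<\ln(2|\X|).
\end{equation}
This also follows from~\cite{Zong}, but Theorem~\ref{thm:amp} gives it directly. Take lengths $N'\to\infty$ along which $\overline E(R')$ is attained. Pad an optimal code of length $N'$ with $M=\lceil e^{N'R'}\rceil$ messages to the next length $N=\nu^{16}$, so that $N/N'\to1$. Fix a large $N'$, use this code as the model, and let $n\to\infty$. The limiting rate of the scheme exceeds $R$, so
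\[
\underline E(R)\ge-N^{-1}\ln P^*(N',M)-\beta a(W)/\nu.
\]
Letting $N'\to\infty$ proves~\eqref{eq:lim}.

Now let $R\ne C_0$. Given $n$, take the largest $\nu$ for which $n\ge2^{2^{N^2}}$, and set
\[
k_0=\lceil nR/\ln2\rceil,\qquad M=2^{\lceil k_0/b\rceil+\Delta}.
\]
Then $\nu\to\infty$, $Nb/n\to1$, and $N^{-1}\ln M\to R$, so~\eqref{eq:range} holds for large $n$. Moreover, $k\ge k_0$ and $n^{-1}k\ln2\to R$.

Let $W'$ be a rational matrix with $e^{-1/N}W\le W'\le e^{1/N}W$ entrywise. Choose the model code that minimizes~\eqref{eq:Pmod} evaluated at $W'$. Then $P_{\mathrm{mod}}(W)\le e^2P^*(N,M)$. For all small $\eta>0$, Theorem~\ref{thm:amp} and~\eqref{eq:lim} give
\[
\liminf_{n\to\infty}-\frac1n\ln P^{(n)}_{\max}(W)\ge\underline E(R+\eta)\ge\overline E(R+2\eta).
\]
If $R>C_0$, the right side tends to $E^*(R)$ as $\eta\to0$, by Lemma~\ref{lem:cont} and~\eqref{eq:sand}. The upper limit is at most $E^*(R)$ by definition.

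It remains to treat $R\le C_0$. Zero-error codes can be concatenated, so the rate of the largest zero-error code of length $N$ tends to $C_0$. If $R<C_0$, then $P^*(N,M)=0$ for large $n$, and hence $P^{(n)}_{\max}(W)=0$. If $R=C_0$, we instead take the largest zero-error code of length $N$ as the model. The scheme again has zero error, and its rate tends to $C_0$. In both cases the exponent is $\infty=E^*(R)$. The cost of finding the model code is bounded in the next section. \hfill$\square$

\section{Coding Complexity}\label{sec:complexity}

By~\eqref{eq:range}, $N\le\sqrt{\log_2\log_2n}$. Hence $e^{O(N)}=(\log n)^{o(1)}$ and $\exp(e^{O(N)})=n^{o(1)}$. We count the operations part by part.
\smallskip

\noindent 1) \emph{Finding the model code.} A model code is a table with $e^{O(N)}$ bits. Exhaustive search, with exact evaluation of~\eqref{eq:Pmod} at $W'$, takes $n^{o(1)}$ operations. This is the only step that uses the channel. It needs the positions of the zeros and $O(\log N)$ significant digits of the other entries.
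\smallskip

\noindent 2) \emph{Running the model code.} The types $P_t$ and $V_t$ cost $O(1)$ operations per symbol. Since $e^\epsilon$ is rational, the quantities in~\eqref{eq:w} and~\eqref{eq:Qg} are rational. So is the exponential of twice the expression maximized in~\eqref{eq:F}. The logarithms in the tests are needed only to accuracy $1/N$, and~\eqref{eq:Phi} is rational. Given the types and the flags, the input types, virtual outputs, and proxies require $e^{O(N)}$ operations on integers with $e^{O(N)}\log n$ bits. This takes $(\log n)^{O(1)}$ word operations.
\smallskip

\noindent 3) \emph{The stack.} All conversions between sequences and indices are stored in tables, which are built in $e^{O(s)}$ operations. A subblock is then processed or undone in $O(s)$ operations. The encoder makes one forward pass and the decoder makes one backward pass, at a total cost of $O(n)$.
\smallskip

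\noindent 4) \emph{Marks and flags.} Constructing $\mathbb F_q$ and its multiplication table takes $q^2(\log n)^{O(1)}$ operations. Each transmitted symbol then costs $O(1)$. In each segment, the terminals count the occurrences of each label--output pair, at a cost of $O(1)$ per symbol. From these counts, all $q$ values in~\eqref{eq:chi} are computed exactly in $O(q^3)$ operations. Over the $N^2$ segments this is $n^{3/4+o(1)}$. The flagged polynomials are found by interpolating through all sets of five marked points in distinct segments of a block. By Appendix~\ref{app:trans}, there are $N^{O(1)}$ such sets.
\smallskip

Thus the time and the memory are both $O(n)$, and the constant does not depend on $\nu$.

\section{Conclusion}

With noiseless feedback, restricting fixed-length codes to be deterministic and to run in linear time costs nothing in the error exponent, for any DMC and any rate $0<R<C$. The reason is that a long and simple code can imitate an arbitrary short one. Our bounds converge very slowly, because the model code must be short enough to be found by search. It remains open whether the optimal exponent can be approached at a polynomial speed in $n$ with linear complexity. We have also not addressed the question in~\cite{LiElGamal} about the channel dispersion.

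\appendices

\section{Proofs of Corollaries~\ref{cor:sp} and~\ref{cor:univ}}\label{app:cor}

Let $R_\infty\le R_{\mathrm{cr}}$ be the infimum of the rates at which $E_{\mathrm{sp}}$ is finite. By convexity, $E_{\mathrm{sp}}$ is continuous on $(R_\infty,\infty)$. We use three known facts.
\begin{enumerate}
\item[(F1)] $\overline E(R)\ge E_{\mathrm{sp}}(R)$ for $R>R_{\mathrm{cr}}$, by random coding~\cite{Gallager}.
\item[(F2)] $\overline E(R)\le E_{\mathrm{sp}}(R)$ for $R_\infty<R<C$~\cite[Thm.~1]{NakSPB}.
\item[(F3)] If $C_0>0$, then $C_0=R_\infty$~\cite{Shannon}, and $\overline E(R)=E_{\mathrm{sp}}(R)$ for $C_0<R<C$~\cite[Thm.~1]{Zong}. The upper bound is (F2). The lower bound comes from decoding to a list of fixed size and then sending the position in the list without error.
\end{enumerate}
Together with~\eqref{eq:sand}, these give $E^*=E_{\mathrm{sp}}$ on the stated intervals. Corollary~\ref{cor:sp} now follows from Theorem~\ref{thm:main}.

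For Corollary~\ref{cor:univ}(i), take the largest $\nu$ with $n\ge2^{2^{N^2}}$, use the given code of length $N$ as the model, and apply Theorem~\ref{thm:amp}.

For part (ii), the number of substitutions in the first $Nb$ channel uses is $b\sum_{x\ne y}z_N(x,y)$. Suppose that decoding fails. The vector $\tau$ of Lemma~\ref{lem:end} belongs to an incorrectly decoded model message, so $\sum_{x\ne y}\tau(x,y)>r$. Since $\|z_N-\tau\|=O(\Delta)$, there were more than $b(r-O(\Delta))$ substitutions.

\section{Proof of Lemma~\ref{lem:virt} (Virtual Outputs)}\label{app:virt}

If $u_t$ were drawn from $V_t$, the mean of $\Phi_t$ would be $\Phi_{t-1}$. The minimizing choice therefore gives $\Phi_N\le\Phi_0=\nu^{O(1)}$.

Fix a test and let $\theta_t=\nu^{-10}(\langle V_t,\bar\xi_t\rangle-\bar\xi_t(u_t))$. Then $|\theta_t|\le5\nu^{-8}\le1/2$. Thus all terms of $\Phi_N$ are positive, and each is at most $\Phi_0$. Since $\ln(1+\theta)\ge\theta-\theta^2$ for $|\theta|\le1/2$,
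\[
\sum_t\theta_t\le\ln\Phi_0+25N\nu^{-16}=O(\ln\nu).
\]
Multiply by $\nu^{10}$. Replacing $\bar\xi$ by $\xi$ then changes the sum by at most $2$, which proves the lemma.

\section{Proof of Lemma~\ref{lem:track} (Tracking)}\label{app:track}

We have $F_0=\ln M$. Consider a round from $t_0$ to $t_1=t_0+T\le t^*$, and assume that $F_{t_0}>-\infty$. It suffices to show that the round is well defined and that
\begin{equation}\label{eq:step}
F_{t_1}\ge F_{t_0}-\sum_{t_0<t\le t_1}I_t-O(\nu^{10}\ln\nu),
\end{equation}
since there are at most $\nu^4$ rounds. Let $\tau$ and $\delta$ be the encoder's choices for this round. Then
\begin{equation}\label{eq:Z0}
Z_{t_0}=|S_{t_0}(\tau)|\,e^{\epsilon\langle\delta,\tau\rangle}>0.
\end{equation}

Suppose that $Z_{t-1}>0$. Then $Q_t$ is defined, and it is the input marginal of $P_t$. For each $y\in\supp V_t$, there is an $x$ with $P_t(x,y)>0$. This pair lies in $A_t$, and $\tilde Q_t(x)\ge1/s$ by~\eqref{eq:round}. Hence
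\begin{equation}\label{eq:glow}
g_t(y)\ge e^{-\nu^2}/s\ge e^{-2\nu^2}\qquad\text{for }y\in\supp V_t.
\end{equation}
Suppose that $w_{t-1}(m)>0$ and that $x=c_t(m,u^{t-1})$ satisfies $(x,u_t)\in A_t$. Since $A_{t-1}\subseteq A_t$, we have $w_t(m)=w_{t-1}(m)e^{\epsilon\delta(x,u_t)}$. Summing over such $m$ gives
\begin{equation}\label{eq:Zrec}
Z_t\ge Z_{t-1}\,g_t(u_t)>0,
\end{equation}
where positivity follows from~\eqref{eq:glow} and $u_t\in\supp V_t$. By induction, the round is well defined.

For $y\in\supp V_t$, Jensen's inequality gives
\[
\ln g_t(y)\ge\sum_{x:\ P_t(x,y)>0}P_t(x|y)\left(\epsilon\delta(x,y)+\ln\frac{\tilde Q_t(x)}{P_t(x|y)}\right).
\]
Averaging over $V_t$ and using~\eqref{eq:round}, we get
\begin{equation}\label{eq:jensen}
\sum_{y\in\supp V_t}V_t(y)\ln g_t(y)\ge\epsilon\langle\delta,P_t\rangle-I_t-D(Q_t\|\tilde Q_t)\ge\epsilon\langle\delta,P_t\rangle-I_t-\frac{|\X|^2}{s}.
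\end{equation}
One of the tests (a) is built from the encoder's actual $\tau$, $\delta$, and sets $A_t$. By~\eqref{eq:glow}, it equals $\ln g_t$ on $\supp V_t$ throughout the round. Lemma~\ref{lem:virt}, \eqref{eq:Zrec}, and~\eqref{eq:jensen} therefore give
\begin{equation}\label{eq:Z1}
\ln Z_{t_1}\ge\ln Z_{t_0}+\epsilon\langle\delta,z_{t_1}-z_{t_0}\rangle-\sum_{t_0<t\le t_1}I_t-O(\nu^{10}\ln\nu).
\end{equation}

Group the nonzero terms of $Z_{t_1}$ by the value $\tau'=\tau_{t_1}(m)$. Each such value has $\supp\tau'\subseteq A_{t_1}$, and $\tau'-\tau$ is a nonnegative integer vector with sum $T$. There are at most $(T+1)^d$ values, so one of them satisfies
\begin{equation}\label{eq:pigeon}
\ln|S_{t_1}(\tau')|+\epsilon\langle\delta,\tau'\rangle\ge\ln Z_{t_1}-d\ln(T+1).
\end{equation}
Let $\delta'=\lfloor z_{t_1}\rfloor-\tau'$. Each coordinate of $\delta'-\delta$ is within one of the corresponding coordinate of $(z_{t_1}-z_{t_0})-(\tau'-\tau)$. In particular, $\|\delta'-\delta\|=O(T)$. Since $\epsilon|\delta(x,y)|\le\nu^2$, combining~\eqref{eq:Z0}, \eqref{eq:Z1}, and~\eqref{eq:pigeon} yields
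\[
\ln|S_{t_1}(\tau')|\ge\ln|S_{t_0}(\tau)|+\epsilon\langle\delta,\delta'-\delta\rangle-\sum_{t_0<t\le t_1}I_t-O(\nu^{10}\ln\nu).
\]
On the other hand, $\epsilon T^2\le\nu^{10}$, so
\[
\frac\epsilon2\|\delta'\|^2=\frac\epsilon2\|\delta\|^2+\epsilon\langle\delta,\delta'-\delta\rangle+O(\nu^{10}).
\]
When we subtract, the inner products cancel. As $\tau'$ is admissible in the definition of $F_{t_1}$, this proves~\eqref{eq:step}.

\section{Proof of Lemma~\ref{lem:start} (Starting Phase)}\label{app:start}

By the bounds on type classes, a subblock removes $sH(x^s)+O(\ln s)$ nats from the stack and adds $sH(x^s|y^s)+O(\ln s)$ nats. Both error terms are bounded in absolute value. There are at most $b$ subblocks. If $k'$ bits remain after the last stack operation, then
\[
\bigl|bJ-(k-k')\ln2\bigr|=O(b\ln\nu).
\]
The first claim follows from $k'\ge0$ and~\eqref{eq:bk}. If the phase ends, then $k'<s_0\le b$, and the second claim follows.

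\section{Proof of Lemma~\ref{lem:trans} (Transition Phase)}\label{app:trans}

Fix a segment. For $\gamma\ne\gamma'$, the map $(v,v')\mapsto(\gamma v+v',\gamma'v+v')$ is a bijection of $\mathbb F_q^2$. Hence the variables $\Theta_\gamma$ are uniform and pairwise independent. The spaces of zero-mean functions of the different $\Theta_\gamma$ are therefore mutually orthogonal.

The projection of $\mathbf 1\{Y=y\}$ on the space belonging to $\gamma$ is $\mathbb P\{Y=y|\Theta_\gamma\}-\mathbb P\{Y=y\}$. By Bessel's inequality,
\[
\sum_\gamma\mathrm{Var}\bigl[\mathbb P\{Y=y\,|\,\Theta_\gamma\}\bigr]\le\mathbb P\{Y=y\},
\]
and so $\sum_\gamma\chi^2(\gamma)\le|\Y|$. Thus a segment has at most $|\Y|N$ marked elements, and a block has at most $|\Y|N^2$ marked pairs $(i,\gamma)$. Five such pairs with distinct $i$ determine a polynomial of degree at most four. This proves the first claim.

For the second claim, recall that mutual information is convex in the channel when the input pmf is fixed. If a block is divided into equal parts that all have input type $Q_t$, then $I_t$ is at most the average empirical mutual information of the parts. There are three kinds of blocks $t\le t^*$.

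The blocks sent entirely from the stack contribute at most $J$ to $\sum I_t$, by convexity over their subblocks.

The block in which the starting phase ends and the blocks of the round ending at $t^*$ contribute at most $(T+1)\ln|\X|$.

Every other block is a transition block in which the encoder's tag $f$ is not flagged. Each of its segments has input type $Q_t$. In segment $i$, the input is a function of $\Theta_\gamma$ with $\gamma=f(\alpha_i)$, so the empirical mutual information is at most $I(\Theta_\gamma;Y)\le\chi^2(\gamma)$. This is less than $1/N$ in all but at most four segments. Hence $I_t\le(1+4\ln|\X|)/N$, and these blocks contribute $O(1)$ in total.

\section{Proof of Lemma~\ref{lem:end} (Ending Phase)}\label{app:end}

By Lemma~\ref{lem:trans}, at most $K$ triples are listed during the whole transmission. Each listed triple $(t_0,f,\tau)$ therefore receives a proxy among the $K$ smallest members of $S_{t_0}(\tau)$, and distinct triples receive distinct proxies.

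Lemmas~\ref{lem:track}--\ref{lem:trans} give
\begin{equation}\label{eq:Fbig}
F_{t^*}\ge\ln M-J-O(\nu^{14}\ln\nu)\ge\nu^{15}\ln2-O(\nu^{14}\ln\nu)\ge\ln K
\end{equation}
for $\nu\ge\nu_0$. Let $\tau^*$ attain $F_{t^*}$. Then $|S_{t^*}(\tau^*)|\ge K$, so the encoder's proxy exists whenever its transition phase ends. Since $F_{t^*}\ge0$, we also have $\|\lfloor z_{t^*}\rfloor-\tau^*\|^2\le2\epsilon^{-1}\ln M=O(\nu^{30})$. Thus
\begin{equation}\label{eq:close}
\|z_{t^*}-\tau^*\|=O(\Delta),\qquad\supp\tau^*\subseteq\supp z_{t^*}.
\end{equation}

Suppose first that the encoder never adopts a proxy. Then $t^*=N$, and we take $\tau=\tau^*$. We have
\[
G(\tau,u^N)\ge|S_N(\tau)|-1\ge\tfrac12e^{F_N}\ge1,
\]
and the claims follow from~\eqref{eq:Fbig} and~\eqref{eq:close}.

Suppose now that the encoder adopts a proxy $m\in S_{t^*}(\tau^*)$. If $m=\hat m(u^N)$, the decoder finds the encoder's tag and recovers the message. An error therefore implies $m\ne\hat m(u^N)$.

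Take $\tau=\tau_N(m)$. Then $G(\tau,u^N)\ge1$, and $1\ge Me^{-J-O(\Delta)}$ by Lemma~\ref{lem:start}. For $t>t^*$, we have $P_t(x,y)=\mathbf 1\{c_t(m,u^{t-1})=x\}V_t(y)$. Since $u_t\in\supp V_t$, the pair $(c_t(m,u^{t-1}),u_t)$ lies in $\supp P_t$. Together with~\eqref{eq:close}, this gives $\supp\tau\subseteq\supp z_N$.

Finally, the $(x,y)$ coordinate of $(z_N-z_{t^*})-(\tau-\tau^*)$ is
\[
\sum_{t>t^*}\mathbf 1\{c_t(m,u^{t-1})=x\}\bigl(V_t(y)-\mathbf 1\{u_t=y\}\bigr).
\]
The proxy $m$ is among the $K$ smallest members of $S_{t^*}(\tau^*)$, so this sum and its negative are both covered by the tests (b). By Lemma~\ref{lem:virt}, its absolute value is $O(\nu^{10}\ln\nu)$. With~\eqref{eq:close}, this gives $\|z_N-\tau\|=O(\Delta)$.

\section{Proof of Lemma~\ref{lem:cont}}\label{app:cont}

If $C_0>0$, the lemma follows from fact (F3) in Appendix~\ref{app:cor}. Suppose that $C_0=0$, so that any two inputs have a common possible output. Let $a=a(W)$ and $\omega=e^{-a}/|\X|$. We claim that
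\begin{equation}\label{eq:short}
P^*(n+1,M)\ge\omega P^*(n,M).
\end{equation}

Take any code of length $n+1$ and fix $y^n$. Let $L(m)$ be the probability of $y^n$ under message $m$, and let $m_1$ maximize it. For some input $x$, the set $B$ of messages other than $m_1$ that send $x$ next satisfies
\[
\sum_{m\in B}L(m)\ge|\X|^{-1}\sum_{m\ne m_1}L(m).
\]
Choose an output $y$ that is possible under both $x$ and the next input of $m_1$. Whichever message is decoded from $(y^n,y)$, the other members of $B\cup\{m_1\}$ have total likelihood at least $e^{-a}\sum_{m\in B}L(m)$. Summing over $y^n$ shows that the error probability is at least $\omega$ times that of the truncated code under maximum likelihood decoding. This proves~\eqref{eq:short}.

Since $P^*(0,M)\ge1/2$ for $M\ge2$, it follows that $\overline E\le\ln(1/\omega)$. For $0<R<R'$, let $n'=\lfloor nR/R'\rfloor$. By~\eqref{eq:short} and monotonicity in $M$,
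\[
P^*(n,\lceil e^{nR}\rceil)\ge\omega^{n-n'}P^*(n',\lceil e^{n'R'}\rceil).
\]
Therefore
\[
\overline E(R')\le\overline E(R)\le\frac R{R'}\,\overline E(R')+\Bigl(1-\frac R{R'}\Bigr)\ln\frac1\omega,
\]
which proves continuity.

\end{document}
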